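\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor,mdframed,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Grow}{\textsc{Grow}}
\newcommand{\Round}{\textsc{Round}}

\title{On Covering Integer Programs in Random Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Online Set Cover with $m$ sets and $n$ elements has an $O(\log mn)$-competitive algorithm when the elements arrive in random order. Gupta, Kehne and Levin, who proved this, left open whether it extends to covering integer programs with \emph{box constraints}, where the variables have upper bounds. We show that it does. Our randomized polynomial-time algorithm is $O(\log k+\log\ell)$-competitive, where $k\le m$ and $\ell\le n$ bound the number of nonzeros in a row and in a column. The previous bound was $O(\log k\cdot\log \ell)$. If $k$ and $\ell$ are known, the ratio improves to
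\[
O\left(\log\ell+\frac{\log k}{\log(2+\log k/\log\ell)}\right),
\]
which is new even for Set Cover. We extend the algorithm to separable nonlinear programs and to the single-sample prophet model. Finally, we prove that the displayed ratio is optimal up to a constant factor whenever $(3\log k)^4\le\ell\le k$.
\end{abstract}

\section{Introduction}

In the Online Set Cover problem there are $m$ weighted sets, and $n$ elements arrive one at a time. Each element reveals the sets that contain it and must be covered immediately. Purchases cannot be undone. For an adversarial arrival order, Alon et al.~\cite{AAABN} gave an $O(\log m\log n)$-competitive algorithm, and no polynomial-time algorithm does asymptotically better unless $\mathsf{NP}\subseteq\mathsf{BPP}$ \cite{Korman}.

The problem becomes easier if the instance is fixed in advance and its elements arrive in a uniformly random order. For this model, Gupta, Kehne and Levin~\cite{GKL21} gave an $O(\log mn)$-competitive algorithm called \textsc{LearnOrCover}, together with lower bounds of $\Omega(\log n)$ and $\Omega(\log m/\log\log m)$.

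\paragraph{Covering Integer Programs with Box Constraints.}
We study the following generalization. All the data are nonnegative rationals, and each bound $u_j$ is a positive integer or $\infty$.

\begin{mdframed}[backgroundcolor=gray!9]
(Covering Integer Program)
\begin{alignat*}{2}
\text{minimize}\quad & c\cdot X\\
\text{subject to}\quad & a_i\cdot X\ge b_i, &\qquad& i=1,\dots,n,\\
& X_j\in\mathbb{Z},\ \ 0\le X_j\le u_j, && j=1,\dots,m.
\end{alignat*}
\end{mdframed}

The vectors $c$ and $u$ are known at the start, and the program is assumed to be feasible. The rows $(a_i,b_i)$ arrive in a uniformly random order. The algorithm maintains a vector $X$ whose coordinates never decrease, and $X$ must satisfy each row as soon as it has arrived. The \emph{competitive ratio} is the worst-case ratio of the expected final cost to the optimal cost $\OPT$. Throughout, $k\ge2$ bounds the number of nonzero coefficients in a row, and $\ell\ge2$ bounds their number in a column. One can always take $k=m$ and $\ell=n$. We write $\log$ for the logarithm to base $2$.

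Offline, the problem has an $O(\log\ell)$ approximation \cite{KY}; see \cite{CQ} for sharper constants. In adversarial order, Gupta and Nagarajan~\cite{GN} obtained the ratio $O(\log k\cdot\log\ell)$, building on Buchbinder and Naor~\cite{BN}. In random order, the $O(\log mn)$ bound of \cite{GKL21} holds when every $u_j=\infty$, and the case of box constraints was left open there. Gupta, Kehne and Levin~\cite{GKL24} later handled Set Multicover, where all coefficients are $0$ or $1$. Gupta, Molinaro and Russo~\cite{GMR} rederived these results through online convex optimization. To our knowledge, the adversarial bound of \cite{GN} has remained the best one for general coefficients with box constraints.

\subsection{Natural LP Relaxation and Its Limitations}\label{sec:natural}

\textsc{LearnOrCover} maintains a fractional vector $x$ of cost about $\OPT$. After each unsatisfied arrival, it buys a small independent sample from $x$. If $x$ fractionally satisfies many of the future rows, then the sample lowers the total cost of repairing them. Otherwise, the arriving row is likely to be violated by $x$, and a multiplicative update moves $x$ towards the optimum. Box constraints obstruct this plan in two ways.

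\paragraph{Integrality Gap.}
Consider the single row $(1-\varepsilon)X_1+X_2\ge1$, with $u=(1,1)$ and $c=(\varepsilon,1)$. The optimum is $1$, while the fractional point $(1,\varepsilon)$ costs $2\varepsilon$. The standard remedy is to add the knapsack cover inequalities of Carr et al.~\cite{CFLP}.

\paragraph{Partial Progress.}
Stronger inequalities do not make small samples useful. Take a row with $b_i=1$, unit costs and unit bounds. It has one column with coefficient $1$, and many columns with coefficient $2^{-h}$ for each $h=1,\dots,L$. Suppose the deficit of the row is $2^{-h+1}$, and $x$ is the uniform mixture of all pairs of unbought columns with coefficient $2^{-h}$. Then $x$ satisfies every valid inequality for the residual row. However, sampling one of these columns only halves the deficit, and the row still costs $1$ to repair. As $x$ changes, this can happen $L$ times in succession, where $L$ is unrelated to $\log mn$.

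\subsection{Our Results and Techniques}

Define
\[
\rho=\frac{\log k}{\log\ell},\qquad \Lambda(k,\ell)=\log\ell+\frac{\log k}{\log(2+\rho)}.
\]
We give an $O(\log k+\log\ell)$-competitive algorithm that needs no knowledge of $n$, $k$, $\ell$ or $\OPT$. Given $k$ and $\ell$, one parameter can be tuned to make it $O(\Lambda(k,\ell))$-competitive (Theorem~\ref{thm:main}). Neither ratio depends on the coefficients or on the bounds $u_j$.

Our starting point is the rounding scheme of Inamdar and Varadarajan~\cite{IV} for the offline Partition Set Cover problem, which extends the work of Bera et al.~\cite{Bera}. That scheme commits to the \emph{heavy} part of a fractional solution and writes the knapsack cover inequalities relative to this commitment. If the inequality of a requirement holds, then a single random sample of the \emph{light} part meets the whole requirement with constant probability. If it fails, then it is returned to the Ellipsoid algorithm as a cut. For covering integer programs, the split into heavy and light variables goes back to \cite{CFLP,KY}.

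We run this dichotomy online, with three changes.
\begin{enumerate}
\item We round rarely but completely. An arrival flips one coin, whose bias is proportional to the cost of repairing that row. On heads, we round the entire vector $x$. The expected cost is of the same order as that of a small sample, but there is no need to measure partial progress.
\item We replace the Ellipsoid algorithm by a multiplicative learner. It needs cuts whose coefficients are at most the column costs, and a single knapsack cover inequality need not have this property. We obtain such cuts by stopping the primal-dual algorithm of Carnes and Shmoys~\cite{CS} early. In exchange, a rounding step is only required to halve the repair cost of a row.
\item The learner multiplies a weight by as much as $1+M$, for a parameter $M$. This speeds up learning by a factor of about $\log(1+M)$ and slows down covering by a factor of $M$. Balancing the two effects gives $\Lambda$.
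\end{enumerate}
The analysis uses one potential for learning and one for covering, a design due to \cite{GKL21}. The update rule combines mistake-driven learning \cite{Littlestone} with the additive term used in \cite{BN,GN}.

\paragraph{Applications.}
Table~\ref{tab:results} compares the guarantees. When $\log m\ge(\log n)^{1+\Omega(1)}$, we have $\Lambda(m,n)=O(\log m/\log\log m)$. In this range our bound improves on $O(\log mn)$ even for Set Cover.

\begin{table}[h]
\centering
\caption{Competitive ratios in random order. The last column is optimal when $(3\log k)^4\le\ell\le k$.}\label{tab:results}
\begin{tabular}{|l|c|c|}
\hline
Problem & Previous bound & Our guarantee\\
\hline
Set Cover, Set Multicover & $O(\log mn)$ \cite{GKL21,GKL24} & $O(\Lambda(k,\ell))$\\
\hline
Covering programs without box constraints & $O(\log mn)$ \cite{GKL21} & $O(\Lambda(k,\ell))$\\
\hline
Covering programs with box constraints & $O(\log k\cdot\log\ell)$ \cite{GN} & $O(\Lambda(k,\ell))$\\
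\hline
\end{tabular}
\end{table}

\paragraph{Organization.}
Section~\ref{sec:alg} describes the algorithm and derives the main theorem from three lemmas, which are proved in Sections~\ref{sec:round}--\ref{sec:ready}. Section~\ref{sec:ext} treats nonlinear programs and stochastic arrivals. Section~\ref{sec:lower} contains the lower bound.

\section{Strengthened LP and the Online Algorithm}\label{sec:alg}

A column of cost zero can be raised for free whenever it is useful, so we assume that $c>0$. We also assume that $\OPT>0$. Fix an optimal solution $X^*$, and let $N_i=\{j: a_{ij}>0\}$.

Let $X\le u$ be a nonnegative integer vector. An \emph{augmentation} of $X$ for row $i$ is an integer vector $Y\ge0$ with $X+Y\le u$ and $a_i\cdot(X+Y)\ge b_i$. The \emph{repair cost} $\kappa_i(X)$ is the minimum of $c\cdot Y$ over all augmentations. It does not increase when $X$ grows. The restriction of $(X^*-X)^+$ to $N_i$ is an augmentation, so $\kappa_i(X)\le\sum_{j\in N_i}c_jX^*_j$. Hence
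\begin{equation}\label{eq:kappa}
\kappa_i(X)\le\OPT\qquad\text{and}\qquad\sum_{i=1}^n\kappa_i(0)\le\ell\cdot\OPT.
\end{equation}

To \emph{saturate} column $j$ is to raise it to $u_j$. Fix $i$ and $X$. For a set $A$ of columns with finite bounds, the deficit left after saturating $A$ is
\[
R(A)=b_i-a_i\cdot X-\sum_{j\in A}a_{ij}(u_j-X_j).
\]
If $R(A)>0$, define $g^A_j=\min\{a_{ij},R(A)\}/R(A)$ for $j\notin A$, and $g^A_j=0$ for $j\in A$.

\begin{mdframed}[backgroundcolor=gray!9]
(Strengthened LP for row $i$ at $X$)
\begin{alignat}{2}
\text{minimize}\quad & c\cdot y\nonumber\\
\text{subject to}\quad & g^A\cdot y\ge1, &\qquad& \text{for all $A$ with } R(A)>0,\label{eq:kc}\\
& y\ge0.\nonumber
\end{alignat}
\end{mdframed}

Every augmentation $Y$ satisfies \eqref{eq:kc}. Indeed, $\sum_{j\notin A}a_{ij}Y_j\ge R(A)$, and if some column in this sum with $Y_j\ge1$ has its coefficient truncated, then that column alone contributes at least $1$. Since $X^*\ge(X^*-X)^+$, the vector $X^*$ satisfies \eqref{eq:kc} as well, whatever $X$ is.

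\paragraph{The procedure $\Grow(i,X,A_0,\tau)$.}
This is the primal-dual algorithm of \cite{CS}, with a starting set $A_0$ and a time limit $\tau$. Start with $A=A_0$, $D=0$ and $\pi=0\in\mathbb{R}^m$. If $R(A_0)\le0$, the run \emph{finishes} at once. Otherwise, increase $D$ at rate $1$ and $\pi$ at rate $g^A$. Whenever a column $j\in N_i\setminus A$ has $\pi_j=c_j$, do the following.
\begin{itemize}
\item If $a_{ij}(u_j-X_j)<R(A)$, add $j$ to $A$ and continue.
\item Otherwise, take $\lceil R(A)/a_{ij}\rceil$ more copies of $j$. The run \emph{finishes}.
\end{itemize}
If $D$ reaches $\tau$ first, the run is \emph{interrupted}. Since the row is feasible, $N_i\setminus A$ is nonempty as long as $R(A)>0$, so the run ends after at most $k$ events.

\begin{claim}\label{cl:grow}
At the end of a run, the following hold.
\begin{enumerate}
\item[(a)] $0\le\pi\le c$, the support of $\pi$ lies in $N_i$, $\pi\cdot X^*\ge D$, and $D\le\kappa_i(X)$.
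\item[(b)] Saturating $A\setminus A_0$ costs at most $D$.
\item[(c)] If the run finishes, then saturating $A\setminus A_0$ and buying the final copies costs at most $2D$. Together with saturating $A_0$, this satisfies row $i$.
\end{enumerate}
\end{claim}

Let $\lambda_i(X)$ be the final value of $D$ in $\Grow(i,X,\emptyset,\infty)$. By Claim~\ref{cl:grow}, this run finds an augmentation of cost at most $2\lambda_i(X)$, and
\begin{equation}\label{eq:lambda}
\lambda_i(X)\le\kappa_i(X)\le2\lambda_i(X).
\end{equation}

\paragraph{Heavy columns and ready rows.}
Let $x\in\mathbb{R}^m_{\ge0}$. Column $j$ is \emph{heavy} if $x_j\ge u_j-X_j$, and \emph{light} otherwise. Let $H$ be the set of heavy columns. The procedure $\Round(X,x)$ returns a random vector $Y$, with $Y_j=u_j-X_j$ for $j\in H$. Independently for each light $j$, it rounds $x_j$ to $Y_j\in\{\lfloor x_j\rfloor,\lceil x_j\rceil\}$ so that $\E[Y_j]=x_j$. Thus $X+Y\le u$ and $\E[c\cdot Y]\le c\cdot x$.

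Suppose that $X$ does not satisfy row $i$, and write $\lambda=\lambda_i(X)$. Run $\Grow(i,X,H,\lambda/4)$. We call the row \emph{ready} for $(X,x)$ if this run finishes, or if it is interrupted with $\pi\cdot x\ge\lambda$. Otherwise the row is \emph{unready}, and by Claim~\ref{cl:grow}(a) the run has produced a vector $\pi$ supported on $N_i$ with
\begin{equation}\label{eq:cut}
0\le\pi\le c,\qquad\pi\cdot x<\lambda,\qquad\pi\cdot X^*\ge\lambda/4.
\end{equation}

\paragraph{The algorithm.}
The algorithm has an integer parameter $M\ge1$. Let
\[
T(k,\ell)=50+\frac{8\ln(k\ell)}{\ln(1+M)}.
\]
It maintains the solution $X$, a fractional vector $x$, and an estimate $\gamma$ of $\OPT$. Initially $X=x=0$. An arriving row that is already satisfied is ignored. Any other row $i$ is processed as follows.
\begin{enumerate}
\item Compute $\lambda=\lambda_i(X)$ and an augmentation $Y'$ of cost at most $2\lambda$. If $\gamma$ is not yet defined, set $\gamma=\lambda$. Double $\gamma$ until $\gamma\ge\lambda$.
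\item Test whether row $i$ is ready for $(X,x)$.
\item With probability $\lambda/(24M\gamma)$, let $Y=\Round(X,x)$. Otherwise let $Y=0$. Replace $X$ by the coordinatewise maximum of $X+Y'$ and $X+Y$.
\item If the row was unready in Step 2, then for each $j\in N_i$ set
\[
x_j\leftarrow x_j\left(1+\frac{M\pi_j}{c_j}\right)+\frac{M\lambda}{|N_i|\,c_j}.
\]
If now $c\cdot x>24M\gamma$, scale $x$ down so that equality holds. Next, let $k'$ and $\ell'$ be the largest numbers of nonzeros in a row and in a column of the matrix seen so far. If the values $\lambda$ of the unready arrivals since the last change of $\gamma$ sum to more than $\gamma\,T(k',\ell')$, double $\gamma$.
\end{enumerate}

Let $\lambda^t$ be the value of $\lambda$ at the $t$-th arrival, with $\lambda^t=0$ if that row is ignored. The analysis rests on three lemmas.

\begin{lemma}\label{lem:round}
If row $i$ is ready for $(X,x)$ and $Y=\Round(X,x)$, then $\kappa_i(X+Y)\le\kappa_i(X)/2$ with probability at least $1/2$.
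\end{lemma}

\begin{lemma}\label{lem:learn}
For every arrival order and every outcome of the coins, $\gamma\le2\,\OPT$ at all times, and the sum of $\lambda^t$ over the unready arrivals is at most $4(T(k,\ell)+1)\,\OPT$.
\end{lemma}

\begin{lemma}\label{lem:ready}
The expected sum of $\lambda^t$ over the ready arrivals is at most $(768M\ln(\ell+1)+1)\,\OPT$.
\end{lemma}

\begin{theorem}\label{thm:main}
For every $M\ge1$, the algorithm runs in polynomial time and has competitive ratio
\[
O\left(M\log\ell+\frac{\log(k\ell)}{\log(1+M)}\right)
\]
for covering integer programs with box constraints in random order. The ratio is $O(\log k+\log\ell)$ for $M=1$, and $O(\Lambda(k,\ell))$ for $M=\lceil\sqrt\rho\,\rceil$.
\end{theorem}

\begin{proof}
Each arrival needs two runs of \Grow, at most one call to \Round, and one update of $x$, so the running time is polynomial. Step 3 satisfies the arriving row and keeps $X\le u$.

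The augmentation $Y'$ costs at most $2\lambda^t$. Since $c\cdot x\le24M\gamma$ always holds, the expected cost of $Y$ is at most $\lambda^t$. The expected total cost is therefore at most $3\E[\sum_t\lambda^t]$, and Lemmas~\ref{lem:learn} and~\ref{lem:ready} give the stated ratio.

Now let $M=\lceil\sqrt\rho\,\rceil$. Then $(1+M)^2\ge2+\rho$, so the second term is $O(\Lambda)$. Also $M=O(1+\rho/\log(2+\rho))$ and $\rho\log\ell=\log k$, so the first term is $O(\Lambda)$ too.
\end{proof}

\subsection{Analyzing a Rounding Step}\label{sec:round}

For a run of \Grow, let $A(s)$ be the current set at the moment when $D=s$. Then $\pi=\int_0^Dg^{A(s)}\,ds$.

\begin{proof}[Proof of Claim~\ref{cl:grow}]
A coordinate $\pi_j$ grows only if $j\in N_i$, and it stops when it reaches $c_j$. Integrating \eqref{eq:kc} gives $\pi\cdot X^*\ge D$. It also gives $c\cdot Y\ge\pi\cdot Y\ge D$ for every augmentation $Y$. This proves (a).

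Parts (b) and (c) are trivial if $R(A_0)\le0$. Otherwise, the final set $A$ has $R(A)>0$, and each $j\in A\setminus A_0$ has $c_j=\pi_j$. Saturating these columns thus costs
\[
\int_0^D\sum_{j\in A\setminus A(s)}g_j^{A(s)}(u_j-X_j)\,ds\ \le\ \int_0^D\frac{R(A(s))-R(A)}{R(A(s))}\,ds\ \le\ D.
\]
This proves (b). Suppose the run finishes by taking $q=\lceil R(A)/a_{ij}\rceil$ copies of column $j$. These copies are available, because $a_{ij}(u_j-X_j)\ge R(A)$, and they cover the deficit $R(A)$. Since $(q-1)a_{ij}\le R(A)$ and $g_j^{A(s)}\le1$, their cost is
\[
q\pi_j=\int_0^Dq\,g_j^{A(s)}\,ds\ \le\ \int_0^D\left(\frac{R(A)}{R(A(s))}+1\right)ds.
\]
Adding this to the middle expression of the previous display gives $2D$, which proves (c).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Write $\lambda=\lambda_i(X)$, and consider the run $\Grow(i,X,H,\lambda/4)$. The vector $X+Y$ always saturates $H$. If the run finishes, then Claim~\ref{cl:grow}(c) and \eqref{eq:lambda} give
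\[
\kappa_i(X+Y)\le2D\le\lambda/2\le\kappa_i(X)/2.
\]

Otherwise $D=\lambda/4$ and $\pi\cdot x\ge4D$. So there is an $s$ such that the set $B=A(s)$ has $\nu:=g^B\cdot x\ge4$. Let $Z=g^B\cdot Y$. Since $B\supseteq H$, only light columns contribute to $Z$. They are rounded independently, so
\[
\E[Z]=\nu,\qquad \operatorname{Var}[Z]\le\sum_j(g^B_j)^2x_j\le\nu.
\]
By Chebyshev's inequality, $\Pr[Z<1]\le\nu/(\nu-1)^2\le4/9$.

If $Z\ge1$, then $\sum_{j\notin B}a_{ij}Y_j\ge R(B)$. In that case, saturating $B\setminus H$ on top of $X+Y$ satisfies the row. By Claim~\ref{cl:grow}(b), this costs at most $D\le\kappa_i(X)/4$.
\end{proof}

\subsection{Learning the LP Solution}\label{sec:learn}

A \emph{phase} is a maximal period during which $\gamma$ does not change. Each arrival belongs to the phase that is current after its Step 1.

\begin{claim}\label{cl:phase}
If $\gamma\ge\OPT$, then Step 4 does not double $\gamma$.
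\end{claim}

\begin{proof}
Fix a moment at which Step 4 makes its test, and let $k',\ell'$ be the values it uses. Let $L$ be the sum of $\lambda$ over the unready arrivals of the current phase so far. We must show that $L\le\gamma\,T(k',\ell')$. Put $\delta=1/(k'\ell')$ and $\mu=\ln(1+M)>2/3$, and define
\[
\Phi(x)=\sum_{j:\,X^*_j>0}c_jX^*_j\,\ln\left(\frac{x_j}{X^*_j}+\delta\right).
\]

We first bound the range of $\Phi$. The weights $c_jX_j^*$ sum to $\OPT$, so $\Phi\ge\OPT\ln\delta\ge-\gamma\ln(k'\ell')$. By Jensen's inequality and $c\cdot x\le24M\gamma$,
\[
\Phi\le\OPT\,\ln\left(1+\frac{24M\gamma}{\OPT}\right)\le\gamma\ln(1+24M)\le6\gamma\mu.
\]
The second step uses that $z\ln(1+a/z)$ increases with $z$, and the third uses $24<2^5$.

Call an unready arrival $i$ \emph{cheap} if $\lambda<c_jX^*_j/\ell'$ for some $j\in N_i$. Each column occurs in at most $\ell'$ of the rows seen so far. So the sum $L_0$ of $\lambda$ over the cheap arrivals is at most $\OPT\le\gamma$.

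Now consider one update of $x$, and let $x'$ be the vector before scaling. By \eqref{eq:cut}, $c\cdot x'\le c\cdot x+2M\lambda$. Hence the scaling divides $x'$ by at most $1+\lambda/(12\gamma)$. This lowers $\Phi$ by at most
\[
\OPT\cdot\frac{\lambda}{12\gamma}\le\frac{\lambda}{12}\le\frac{\mu\lambda}{8}.
\]
Since $x'\ge x$, we always have $\Phi(x')\ge\Phi(x)$. Suppose in addition that the arrival is not cheap. Then for each $j\in N_i$, the additive term $M\lambda/(|N_i|c_j)$ is at least $M\delta X^*_j$. As $\pi_j\le c_j$, it follows that
\[
\frac{x'_j}{X^*_j}+\delta\ \ge\ \left(1+\frac{M\pi_j}{c_j}\right)\left(\frac{x_j}{X^*_j}+\delta\right)\qquad\text{whenever }X_j^*>0.
\]
We have $\ln(1+Mz)\ge\mu z$ for $z\in[0,1]$. Together with \eqref{eq:cut}, this gives
\[
\Phi(x')-\Phi(x)\ \ge\ \mu\,(\pi\cdot X^*)\ \ge\ \mu\lambda/4.
\]

So a cheap arrival lowers $\Phi$ by at most $\mu\lambda/8$, and every other unready arrival raises it by at least $\mu\lambda/8$. No other step changes $x$. Summing over the phase,
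\[
\frac{\mu}{8}(L-2L_0)\le6\gamma\mu+\gamma\ln(k'\ell').
\]
Therefore $L\le50\gamma+8\gamma\ln(k'\ell')/\mu=\gamma\,T(k',\ell')$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:learn}]
By \eqref{eq:kappa} and \eqref{eq:lambda}, every $\lambda^t$ is at most $\OPT$. So $\gamma$ starts at a value at most $\OPT$, and Step 1 doubles it only when $\gamma<\OPT$. By Claim~\ref{cl:phase}, the same is true of Step 4. Thus $\gamma\le2\,\OPT$, and the values of $\gamma$ in all the phases sum to at most $4\,\OPT$.

Within a phase, the unready arrivals other than the last contribute at most $\gamma\,T(k,\ell)$, since otherwise the phase would have ended earlier. The last one contributes at most $\gamma$, by Step 1.
\end{proof}

\subsection{Charging the Ready Rows}\label{sec:ready}

This is the only part of the analysis that uses the random order.

\begin{proof}[Proof of Lemma~\ref{lem:ready}]
Condition on the history before the $t$-th arrival. It determines $X$, $x$ and the set $U$ of unseen rows, and the next row is uniform in $U$. Let
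\[
\Psi_t=\sum_{i\in U}\kappa_i(X),\qquad W_t=\sum_{i\in U\text{ ready for }(X,x)}\kappa_i(X).
\]
The sequence $\Psi_t$ never increases, $\Psi_{n+1}=0$, and $\Psi_1\le\ell\cdot\OPT$ by \eqref{eq:kappa}. Let $r_t=\lambda^t$ if the $t$-th arrival is ready, and $r_t=0$ otherwise. By \eqref{eq:lambda}, the conditional expectation of $r_t$ is at most $W_t/|U|$.

By Lemma~\ref{lem:learn} and \eqref{eq:lambda}, the conditional probability that this arrival calls \Round\ is at least
\[
\frac1{|U|}\sum_{i\in U}\frac{\kappa_i(X)/2}{48M\cdot\OPT}=\frac{\Psi_t}{96M\,|U|\,\OPT}.
\]
Given that the call is made, the distribution of $Y$ depends only on $(X,x)$, and not on which row arrived. Moreover $\Psi_{t+1}\le\sum_{i\in U}\kappa_i(X+Y)$. Applying Lemma~\ref{lem:round} to every ready row in $U$, we see that the call lowers $\Psi$ by at least $W_t/4$ in expectation. Hence, conditioned on the history,
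\[
\E[\Psi_t-\Psi_{t+1}]\ \ge\ \frac{\Psi_t}{384M\cdot\OPT}\cdot\frac{W_t}{|U|}\ \ge\ \frac{\Psi_t}{384M\cdot\OPT}\cdot\E[r_t].
\]

Let $\Gamma_t=\ln(\Psi_t+\OPT)$. By concavity, $\Gamma_t-\Gamma_{t+1}\ge(\Psi_t-\Psi_{t+1})/(\Psi_t+\OPT)$. So for every history with $\Psi_t\ge\OPT$,
\[
\E[r_t]\le768M\cdot\OPT\cdot\E[\Gamma_t-\Gamma_{t+1}].
\]
The sequence $\Gamma_t$ never increases, and $\Gamma_1-\Gamma_{n+1}\le\ln(\ell+1)$. Removing the conditioning and summing over $t$, we find that the steps with $\Psi_t\ge\OPT$ contribute at most $768M\ln(\ell+1)\,\OPT$ in expectation.

Finally, let $t_0$ be the first step with $\Psi_{t_0}<\OPT$. Repair costs never increase, so $\sum_{t\ge t_0}\lambda^t\le\Psi_{t_0}<\OPT$.
\end{proof}

\section{Nonlinear Programs and Stochastic Arrivals}\label{sec:ext}

\subsection{Separable Nonlinear Programs}

Suppose that each variable $X_j$ ranges over $\{0,\dots,u_j\}$ with $u_j$ finite, the objective is $\sum_jc_j(X_j)$, and row $i$ reads $\sum_ja_{ij}(X_j)\ge b_i$. The functions $c_j$ and $a_{ij}$ are arbitrary nondecreasing functions that vanish at $0$, given as tables. This includes fixed charges and volume discounts. Now $k$ and $\ell$ bound the numbers of nonzero functions $a_{ij}$ in a row and in a column.

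After taking all free increments and shifting the variables, we may assume that $c_j(1)>0$. Round every positive cost up to a power of two. For each resulting cost value of variable $j$, call the largest value of $X_j$ with that rounded cost a \emph{level}. Let $J$ be the maximum number of levels of a variable.

\begin{theorem}
Separable nonlinear covering programs in random order have a polynomial-time $O(\log(k\ell J))$-competitive algorithm.
\end{theorem}

\begin{proof}
Let $v_1<v_2<\cdots$ be the levels of variable $j$, and let $v_0=0$. Create a binary variable for each $v_h$ with $h\ge1$. Its cost is the rounded value of $c_j(v_h)$, and its coefficient in row $i$ is $a_{ij}(v_h)-a_{ij}(v_{h-1})$. The new program has at most $kJ$ nonzeros in a row and at most $\ell$ in a column.

Given a solution $X$ of the original program, select for each $j$ with $X_j>0$ all levels up to the first one that is at least $X_j$. This is feasible. The rounded costs are distinct powers of two, so variable $j$ contributes at most $4c_j(X_j)$. Conversely, given a binary solution, set $X_j$ to its highest selected level, or to $0$ if there is none. This does not increase the cost or decrease the left side of any row, and it preserves monotonicity over time. Now apply Theorem~\ref{thm:main} with $M=1$.
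\end{proof}

\subsection{The Single-Sample Prophet Model}

Here row $i$ is drawn from a distribution $\mathcal D_i$, independently for $i=1,\dots,n$, and the rows arrive in an arbitrary order. Beforehand, the algorithm receives one independent sample from each $\mathcal D_i$. We assume that every realization is feasible and respects the bounds $k$ and $\ell$. The next result follows from the reduction of \cite{GKL24}, which we include for completeness.

\begin{theorem}
In this model, covering integer programs with box constraints have a polynomial-time algorithm of expected cost $O(\Lambda(k,\ell))\cdot\E[\OPT]$.
\end{theorem}

\begin{proof}
Run the algorithm of Section~\ref{sec:alg} on the samples in a uniformly random order, and buy its output. Then repair each real row on arrival using \Grow.

Let $X^{(i)}$ be the solution just before sample $i$ was processed. Repairing the real row $i$ costs at most twice its repair cost at $X^{(i)}$. The vector $X^{(i)}$ is independent of both sample $i$ and the real row $i$, and these two rows have the same distribution. So by \eqref{eq:lambda}, the expected cost of this repair is at most four times the expected value of $\lambda$ at sample $i$. The expected total cost is thus at most $7\E[\sum_t\lambda^t]$. The sampled instance is distributed like the real one, so Lemmas~\ref{lem:learn} and~\ref{lem:ready}, with $M=\lceil\sqrt\rho\,\rceil$, complete the proof.
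\end{proof}

\section{\texorpdfstring{$\Omega(\Lambda)$}{Omega(Lambda)} Lower Bound}\label{sec:lower}

The following result interpolates between the two lower bounds of \cite{GKL21}. It holds for unweighted Set Cover and places no limit on running time.

\begin{theorem}\label{thm:lower}
Suppose that $(3\log k)^4\le\ell\le k$. There is a distribution over unweighted Set Cover instances with at most $k$ sets, at most $\ell$ elements and $\OPT=1$, on which every online algorithm has expected cost $\Omega(\Lambda(k,\ell))$ under random arrivals.
\end{theorem}

\begin{proof}
We continue to call the sets columns and the elements rows. Let
\[
q=\lceil2\rho\rceil,\qquad S=\left\lfloor\frac{\log\ell}{4\log q}\right\rfloor,\qquad B=4q^2.
\]
Since $\rho\ge1$, we have $2\le q\le3\rho\le3\log k$. Hence $q^4\le\ell$ and $S\ge1$.

The columns are the strings over $\{1,\dots,q\}$ that consist of $S$ blocks of $q$ symbols each. Choose a hidden string $w$ uniformly at random. For $1\le s\le S$ and $1\le h\le q$, create $B^{S-s}$ copies of a row of \emph{type} $(s,h)$. This row is covered by the strings that agree with $w$ on blocks $1,\dots,s-1$ and at position $h$ of block $s$. The column $w$ covers every row, so $\OPT=1$. There are $q^{qS}\le\ell^{q/4}\le k$ columns, and at most $2qB^{S-1}\le q^{4S}\le\ell$ rows.

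Call block $s$ \emph{good} if all the types $(s,1),\dots,(s,q)$ appear before any row of a later block. The later blocks have at most $2qB^{S-s-1}$ rows in total. One of them precedes all copies of a given type $(s,h)$ with probability at most $2q/B$. So block $s$ is good with probability at least $1-2q^2/B=1/2$.

The sequence of types is independent of $w$. Fix this sequence, and let $s$ be a good block. For $1\le p\le q$, consider the moment just before the $p$-th distinct type of block $s$ first appears. Let $z_p$ be the number of columns bought by then that agree with $w$ on blocks $1,\dots,s-1$. Only these purchased columns can cover the new row.

No earlier row depends on the symbol of $w$ that the new row tests. This symbol is therefore uniform, even given the history and the first $s-1$ blocks of $w$. So the new row is uncovered with conditional probability at least $1-z_p/q$. In that case the algorithm must buy a new column, which agrees with $w$ on the first $s-1$ blocks. Thus $\E[z_{p+1}]\ge1+(1-1/q)\E[z_p]$ for $p<q$, and
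\[
\E[z_q]\ge q\left(1-(1-1/q)^{q-1}\right)\ge q/2.
\]
Each column counted by $z_q$ disagrees with $w$ at the last tested symbol of block $s$ with probability $1-1/q\ge1/2$. So in expectation the algorithm buys at least $q/4$ columns whose first disagreement with $w$ lies in block $s$.

These sets of columns are disjoint for different $s$. Averaging over the sequence of types, the expected cost is at least
\[
\frac{qS}{8}\ \ge\ \frac{2\rho\log\ell}{64\log q}\ =\ \frac{\log k}{32\log q}.
\]
For $\rho\ge1$, we have $\log q\le2\log(2+\rho)$ and $\log\ell=\log k/\rho\le2\log k/\log(2+\rho)$. The expected cost is therefore $\Omega(\Lambda(k,\ell))$.
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:lower} determine the optimal competitive ratio, up to a constant factor, for every problem in Table~\ref{tab:results} in the stated range. In terms of the size of the instance, the ratio is $\Theta(\Lambda(m,n))$ whenever $(3\log m)^4\le n\le m$. We do not claim that our bound is optimal when $\ell$ is superpolynomial in $k$, or when $\ell<(3\log k)^4$.

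\begin{thebibliography}{99}

\bibitem{AAABN} N.~Alon, B.~Awerbuch, Y.~Azar, N.~Buchbinder, and J.~Naor. The online set cover problem. \emph{SIAM Journal on Computing}, 39(2), 2009.

\bibitem{Bera} S.~K. Bera, S.~Gupta, A.~Kumar, and S.~Roy. Approximation algorithms for the partition vertex cover problem. \emph{Theoretical Computer Science}, 555, 2014.

\bibitem{BN} N.~Buchbinder and J.~Naor. Online primal-dual algorithms for covering and packing. \emph{Mathematics of Operations Research}, 34(2), 2009.

\bibitem{CS} T.~Carnes and D.~B. Shmoys. Primal-dual schema for capacitated covering problems. \emph{Mathematical Programming}, 153(2), 2015.

\bibitem{CFLP} R.~D. Carr, L.~K. Fleischer, V.~J. Leung, and C.~A. Phillips. Strengthening integrality gaps for capacitated network design and covering problems. In \emph{SODA}, 2000.

\bibitem{CQ} C.~Chekuri and K.~Quanrud. On approximating (sparse) covering integer programs. In \emph{SODA}, 2019.

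\bibitem{GKL21} A.~Gupta, G.~Kehne, and R.~Levin. Random order online set cover is as easy as offline. In \emph{FOCS}, 2021.

\bibitem{GKL24} A.~Gupta, G.~Kehne, and R.~Levin. Set covering with our eyes wide shut. In \emph{SODA}, 2024.

\bibitem{GMR} A.~Gupta, M.~Molinaro, and M.~Russo. A learning perspective on random-order covering problems. arXiv preprint, 2025.

\bibitem{GN} A.~Gupta and V.~Nagarajan. Approximating sparse covering integer programs online. \emph{Mathematics of Operations Research}, 39(4), 2014.

\bibitem{IV} T.~Inamdar and K.~Varadarajan. On the partition set cover problem. arXiv preprint, 2018.

\bibitem{KY} S.~G. Kolliopoulos and N.~E. Young. Approximation algorithms for covering/packing integer programs. \emph{Journal of Computer and System Sciences}, 71(4), 2005.

\bibitem{Korman} S.~Korman. On the use of randomization in the online set cover problem. Master's thesis, Weizmann Institute of Science, 2004.

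\bibitem{Littlestone} N.~Littlestone. Learning quickly when irrelevant attributes abound: A new linear-threshold algorithm. \emph{Machine Learning}, 2(4), 1988.

\end{thebibliography}
\end{document}
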